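\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-1}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ainst}{A_{\text{inst}}}
\newcommand{\Aopt}{A_{\text{opt}}}
\newcommand{\ALR}{A_{\text{LR}}}
\newcommand{\half}{\tfrac{1}{2}}

\begin{document}

\title{Maximal time asymmetry for ratchet models of molecular machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A driven molecular machine must dissipate free energy for its forward operation to be distinguishable from its reverse. Simulations of a quadratic trap moving at constant speed over a sawtooth have indicated that high, symmetric teeth give the most time asymmetry for a given dissipation. We optimize this model analytically, over all periodic potentials and all monotonic protocols. At any spring constant and barrier height, we find the exact maximum time asymmetry. The optimal potential is a square well, which approaches the high-barrier limit exponentially in the barrier height, whereas a sawtooth approaches it only as a power law. With the barrier height unrestricted, we determine the optimum at every accessible dissipation to within $0.51k^2e^{-k}$, for spring constants $k\geq4$. Slow driving interrupted by one jump across the barrier comes this close to the limit that the fluctuation theorem sets for any system. We also prove that symmetric sawtooths outperform asymmetric ones near maximal dissipation, and that this ordering can reverse at low dissipation.
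\end{abstract}

\maketitle

\section{Introduction}

Molecular machines run on energies comparable to thermal fluctuations, and must spend free energy to maintain a preferred direction~\cite{seifert12,brown20}. The return on this spending can be measured by the time asymmetry of Feng and Crooks~\cite{feng08}, the information that one trajectory carries about the direction of driving.

Molecular unfolding processes yield roughly the time asymmetry that linear response predicts for their dissipation~\cite{feng08,procacci10}. Brown and Sivak~\cite{brown16} showed that dragging a particle over a step can do better. Zarrin, Sivak, and Brown~\cite{zarrin19} then modeled a cyclic machine, moving a quadratic trap at constant speed through one period of a sawtooth. Their simulations favored high barriers, traps of intermediate width, and symmetric teeth. These studies (reviewed in Ref.~\cite{brown20}) each examined one family of potentials and one type of protocol, leaving open how much time asymmetry a ratchet can produce.

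A separate line of work bounds one measure of irreversibility by another for arbitrary distributions~\cite{taneja05,harremoes11,sason15,nishiyama22}. Such bounds, like related bounds on fluctuations~\cite{merhav10,timpanaro19}, are often saturated by two-valued distributions. They do not say how nearly a particle in a given trap can be made to saturate them.

We address these questions for the model of Ref.~\cite{zarrin19}, enlarged to include every periodic potential and every monotonic protocol. Our main tool is a comparison, valid at all speeds, that bounds the time asymmetry from above and below by that of an instantaneous trap translation.

We find that a square well, rather than a sawtooth, maximizes time asymmetry at a given barrier height. With high barriers and a variable trap speed, a ratchet comes exponentially close to the best trade-off available to any system. The advantage of symmetric over asymmetric teeth holds for all parameters near maximal dissipation, but can fail for slow driving.

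\section{Methods}

We use units in which $k_{\text{B}}T$, the ratchet period, and the diffusivity equal one. The position obeys $\dd x=-\partial_xE\,\dd t+\sqrt2\,\dd B$, for Brownian motion $B$ and energy
\begin{equation}
E(x,\lambda)=\half k(x-\lambda)^2+V(x)\ .
\end{equation}
A \emph{ratchet} is any Lipschitz-continuous $V$ of period one, with minimum zero and barrier height $\Delta E=\max V$. A \emph{sawtooth} rises linearly from $x=0$ to $x=\ell_1$, and falls linearly over the remaining length $\ell_2=1-\ell_1$.

A \emph{protocol} is any nondecreasing schedule $\lambda(t)$, jumps included, that takes the trap from $0$ to $1$ in a finite time $\Delta t$. Reference~\cite{zarrin19} treats $\lambda=ut$. The protocol and its reverse each start in equilibrium, $\pi_\lambda\propto e^{-E(x,\lambda)}$, and the free energy change is zero. If the trap first reaches or passes $\lambda$ at time $t_\lambda$, the work is
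\begin{equation}
\label{eq:work}
W=\half k-k\int_0^1x(t_\lambda)\,\dd\lambda\ .
\end{equation}

By the Crooks relation~\cite{crooks99}, the reversal of a trajectory has work $-W$, and is $e^{-W}$ times as likely under the reverse protocol as the original is under the forward protocol. The time asymmetry $A$ and the dissipation $h$ (the mean work averaged over both directions)~\cite{feng08} are then forward averages, $A=\langle f_A(e^{-W})\rangle$ and $h=\langle f_h(e^{-W})\rangle$, with
\begin{subequations}
\begin{align}
f_A(r)&=\frac12\ln\frac{2}{1+r}+\frac r2\ln\frac{2r}{1+r}\ ,\\
f_h(r)&=\half(r-1)\ln r\ .
\end{align}
\end{subequations}
Equivalently, in the mixed ensemble $\langle g\rangle_{\text{m}}\equiv\half\langle(1+e^{-W})g\rangle$,
\begin{equation}
\label{eq:mixed}
A=\ln2-\langle H(W)\rangle_{\text{m}}\ ,\qquad h=\langle\eta(W)\rangle_{\text{m}}\ ,
\end{equation}
where
\begin{equation}
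H(w)=\ln(1+e^{-w})+\frac{w}{1+e^w}\ ,\quad \eta(w)=w\tanh\frac w2\ .
\end{equation}
Both functions are even. $H$ decreases with $|w|$ and $\eta$ increases.

We use two benchmarks. The linear-response value $\ALR(h)$ corresponds to Gaussian work with mean $h$ and variance $2h$. The \emph{two-valued limit} $A_*(h)$ corresponds to $W=\pm a$:
\begin{equation}
\label{eq:star}
h=\eta(a)\ ,\qquad A_*=\ln2-H(a)\ .
\end{equation}
Every process obeying the Crooks relation has $A\leq A_*(h)$. This follows from an established argument~\cite{sason15,nishiyama22}, recalled in Appendix~\ref{app:star}, and we do not claim it as new. The curve $A_*$ lies strictly below the bounds $h/4$ and $\ln[2/(1+e^{-h})]$ used in Refs.~\cite{feng08,brown16,zarrin19}.

All results are analytical. The few quoted numbers are hand evaluations of the formulas.

\section{Results}

\subsection{Instantaneous driving}

We first compare an arbitrary protocol with instantaneous translation of the trap from $0$ to $1$. Let $f$ be convex and differentiable, and grow no faster than a power of $r$ or $1/r$. Appendix~\ref{app:compare} proves that for every ratchet and protocol,
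\begin{equation}
\label{eq:convex}
\langle f(e^{-W})\rangle\leq\langle f(e^{-W})\rangle_{\text{inst}}\ .
\end{equation}
Instantaneous translation dissipates $\half k(\langle x\rangle_{\pi_1}-\langle x\rangle_{\pi_0})=\half k$ on any ratchet, because $\pi_1$ is $\pi_0$ shifted by one period. Choosing $f=f_h$ thus gives $h\leq\half k$, as stated in Ref.~\cite{zarrin19} for symmetric sawtooths.

Both $f_A$ and $\tfrac14f_h-f_A$ are also convex~\cite{taneja05}, with respective second derivatives $1/[2r(1+r)]$ and $(1-r)^2/[8r^2(1+r)]$. Applying Eq.~\eqref{eq:convex} to each gives
\begin{equation}
\label{eq:sandwich}
\Ainst[V]-\tfrac14\left(\half k-h\right)\leq A\leq\Ainst[V]\ .
\end{equation}
So the instantaneous value $\Ainst[V]$ is the most time asymmetry that any protocol extracts from the ratchet $V$.

Equation~\eqref{eq:sandwich} also ranks ratchets at equal dissipation. Any protocol on $V_1$ with
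\begin{equation}
\label{eq:window}
h>\half k-4\left(\Ainst[V_1]-\Ainst[V_2]\right)
\end{equation}
has greater time asymmetry than every protocol on $V_2$. When $\Ainst[V_1]>\Ainst[V_2]$, constant-speed protocols enter this window at a finite speed, since $h\to\half k$ as $u\to\infty$.

The dependence of $\Ainst$ on the ratchet has a simple form (Appendix~\ref{app:inst}):
\begin{equation}
\label{eq:ratio}
\Ainst[V]=\ln2-\frac{\int_0^1R(x)\Theta(x)e^{-V(x)}\,\dd x}{\int_0^1\Theta(x)e^{-V(x)}\,\dd x}\ .
\end{equation}
Here $R=N/\Theta$, and
\begin{subequations}
\label{eq:ThetaN}
\begin{align}
\Theta(x)&=\sum_{y\in x+\mathbb Z}e^{-ky^2/2}\ ,\\
N(x)&=e^{-k/8}\sum_{y\in x-\frac12+\mathbb Z}e^{-ky^2/2}\phi(ky)\ ,
\end{align}
\end{subequations}
with $\phi(w)=\cosh(w/2)H(w)$. These functions are even, periodic, and independent of $V$. $R(x)$ is the uncertainty about the driving direction that remains, on average, for a system starting at position $x$ within a period.

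Appendix~\ref{app:inst} proves that for every $k$, $\Theta$ strictly decreases and $N$ strictly increases on $[0,\half]$. Hence $R$ strictly increases with distance from the nearest integer.

\subsection{Sawtooth ratchets}

This monotonicity accounts for the trends simulated in Ref.~\cite{zarrin19}. For all $k>0$ and $\Delta E>0$, the value of $\Ainst$ for a sawtooth strictly decreases with $|\ell_1-\half|$. For a symmetric sawtooth it strictly increases with $\Delta E$ (Appendix~\ref{app:shape}). Both orderings carry over to finite speeds, at equal dissipation, throughout the window~\eqref{eq:window}.

A flat potential gives Gaussian work, so every symmetric sawtooth has $\Ainst>\ALR(\half k)$. The excess vanishes as $k\to0$, where $A\leq k/8$, and as $k\to\infty$, where $\ALR\to\ln2$. It therefore peaks at an intermediate trap width.

Outside the window, symmetric teeth need not be best. At constant speed $u$, a low sawtooth has $A=\ALR(h)+A_1\Delta E+O(\Delta E^2)$. Appendix~\ref{app:slow} shows that as $u\to0$,
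\begin{subequations}
\label{eq:A1}
\begin{align}
A_1&=\frac{133}{288}\frac{k^{3/2}}{\sqrt{2\pi}}\,S(\ell_1)\left(\frac uk\right)^4+O(u^5)\ ,\\
S(\ell_1)&=\frac{\Theta''(\ell_1)-\Theta''(0)}{k\ell_1\ell_2}\ ,
\end{align}
\end{subequations}
and that $S(\tfrac34)>S(\half)$ whenever $k\geq24$. Fix any such $k$ and any sufficiently small $h>0$. Then for all sufficiently low barriers, the sawtooth with $\ell_1=\tfrac34$ has greater time asymmetry than the symmetric one, at the same $k$, $\Delta E$, and $h$. This effect is small, and lies outside the parameters for which Ref.~\cite{zarrin19} compared tooth shapes ($k=8$ and $12$, $\Delta E=4$).

\subsection{Optimal ratchets}

We now allow any shape of potential. Over all ratchets with barrier height at most $\Delta E$, and all protocols,
\begin{equation}
\label{eq:sup}
\sup A=\ln2-R(b)\ ,
\end{equation}
where $b$ is the unique solution in $(0,\half)$ of
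\begin{multline}
\label{eq:b}
\int_0^b[R(b)-R(x)]\Theta(x)\,\dd x\\
=e^{-\Delta E}\int_b^{1/2}[R(x)-R(b)]\Theta(x)\,\dd x
\end{multline}
(Appendix~\ref{app:shape}). The optimal shape is a square well, with $V=0$ within a distance $b$ of each integer and $V=\Delta E$ elsewhere. Trapezoids with steepening walls approach the supremum, and every sawtooth falls strictly below it. A sufficiently steep trapezoid therefore beats all sawtooths of the same height at equal dissipation, throughout the window~\eqref{eq:window}.

As $\Delta E\to\infty$, both shapes confine the system to the integers, and $\Ainst$ tends to
\begin{equation}
\label{eq:Ainf}
A_\infty=\ln2-R(0)\ .
\end{equation}
They do so at very different rates:
\begin{equation}
\label{eq:rates}
A_\infty-\Ainst\sim
\begin{cases}
2\rho\,(\ell_1^3+\ell_2^3)\,\Delta E^{-2}\ ,&\text{sawtooth}\\[2pt]
\kappa\,e^{-2\Delta E/3}\ ,&\text{square well}
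\end{cases}
\end{equation}
with positive constants $\rho$ and $\kappa$ that depend only on $k$. To come within $\delta$ of $A_\infty$, a sawtooth needs a barrier of order $\delta^{-1/2}$. A square well needs only $\tfrac32\ln(1/\delta)+O(1)$, and no ratchet needs less.

For illustration, take $k=8$ and $\Delta E=4$ as in Ref.~\cite{zarrin19}, at $h=4$. The time asymmetry is about $0.50$ for linear response, $0.57$ for the symmetric sawtooth, and $0.59$ for the square well ($b\approx0.09$). The two-valued limit is $0.61$, so changing the shape removes about half of the remaining shortfall.

\subsection{Optimal protocols}

Finally, we fix $k$ and any accessible dissipation $0<h\leq\half k$, and leave the barrier height and duration free. Let $\Aopt(h)$ be the largest limiting value of $A$ along any sequence of ratchets and protocols whose dissipation tends to $h$. For every $k\geq4$ and every such $h$,
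\begin{equation}
\label{eq:frontier}
A_*(h)-0.51\,k^2e^{-k}\leq\Aopt(h)\leq A_*(h)\ .
\end{equation}
The two sides differ by less than $0.011$ at $k=8$, $5\times10^{-4}$ at $k=12$, and $3\times10^{-6}$ at $k=18$.

The lower bound comes from a three-stage protocol on a high symmetric sawtooth (Appendix~\ref{app:jump}). The trap moves quasistatically from $0$ to $\half(1-d)$, jumps across the barrier to $\half(1+d)$, and continues quasistatically to $1$. The jump length $d$ sets the dissipation. The work of the two slow stages cancels. At the jump, the system almost always occupies one of the two wells next to the barrier, so the work is almost always $\pm\half kd$.

At the largest dissipation, Eq.~\eqref{eq:sup} gives the optimum exactly, $\Aopt(\half k)=A_\infty$. This shows that the error term in Eq.~\eqref{eq:frontier} has the right size: as $k\to\infty$,
\begin{equation}
\label{eq:sharp}
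\sup_{0<h\leq k/2}\left[A_*(h)-\Aopt(h)\right]\sim\half k^2e^{-k}\ .
\end{equation}

\section{Discussion}

We have determined how much time asymmetry a quadratic trap can generate by driving a system through one period of a ratchet. The maximum at a given barrier height is exact [Eq.~\eqref{eq:sup}], and the maximum at a given dissipation is known up to an exponentially small term [Eq.~\eqref{eq:frontier}].

Earlier studies viewed the region between linear response and the bounds of Ref.~\cite{feng08} as room for improved design~\cite{brown16,zarrin19}. The part of that region above $A_*$ is unattainable, while a stiff trap on a high ratchet reaches essentially up to $A_*$. At $k=12$, no driven system of any kind can exceed the limiting three-stage protocol by $5\times10^{-4}$ nats at any $h\leq6$. Once the speed can vary, an intermediate trap width is no longer needed, because the jump length controls the dissipation.

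The remaining gap is a property of the quadratic trap, which does different work on systems in more distant wells. Instantaneous translation of the trap $a|x-\lambda|$ gives $W=\pm a$ at every integer $x$, and so reaches $A_*$ in the high-barrier limit. The same property of the two-sided geometric distribution is used in data privacy~\cite{ghosh12}.

Zarrin, Sivak, and Brown~\cite{zarrin19} attributed the advantage of symmetric teeth to a smaller overlap of the initial equilibrium distributions. Equations~\eqref{eq:sandwich} and~\eqref{eq:ratio} make their explanation quantitative, and show that it leads beyond sawtooths. The sloping sides of a tooth leave probability at uninformative positions, which a square well suppresses as strongly as the barrier height permits.

Maximizing time asymmetry calls for different driving than minimizing dissipation. Minimum-work protocols jump at their endpoints~\cite{schmiedl07}, and near equilibrium they slow down at a barrier~\cite{sivak16}. The three-stage protocol instead jumps at the barrier, concentrating its dissipation in a single binary event.

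Our results have limits. Equation~\eqref{eq:convex} relies on one-dimensional overdamped motion and monotonic driving. The slow stages behind Eq.~\eqref{eq:frontier} must outlast barrier crossing, and so become long when barriers are high. We have not found the optimum at intermediate dissipation when the duration or barrier height is also fixed, or when the speed must be constant.

\appendix

\section{Two-valued limit}
\label{app:star}

Since $H'(a)=-\tfrac a4\,\mathrm{sech}^2\tfrac a2$ and $\eta'(a)=\half(a+\sinh a)\,\mathrm{sech}^2\tfrac a2$, the curve~\eqref{eq:star} has slope
\begin{equation}
\label{eq:slope}
A_*'(\eta(a))=\frac{a}{2(a+\sinh a)}\ .
\end{equation}
This decreases from $\tfrac14$ as $a$ grows, so $A_*$ is increasing, concave, and below $h/4$. Equation~\eqref{eq:mixed} and Jensen's inequality give $A=\langle A_*(\eta(W))\rangle_{\text{m}}\leq A_*(h)$. For a process with a free energy change $\Delta F$, replace $W$ by $W-\Delta F$. For two-valued work, $A_*=\langle\ln[2/(1+e^{-W})]\rangle$ and $h=\langle W\rangle$, so strict concavity gives $A_*<\ln[2/(1+e^{-h})]$.

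\section{Comparison with instantaneous driving}
\label{app:compare}

We first treat a staircase protocol $0=\lambda_0<\dots<\lambda_n=1$, with a pause at each intermediate value. Pauses at $0$ and $1$ do not affect the work distribution. Let $x_i$ be the position during the step from $\lambda_i$ to $\lambda_{i+1}$, and let $c_i=k(\lambda_{i+1}-\lambda_i)>0$. By Eq.~\eqref{eq:work},
\begin{equation}
e^{-W}=e^{c_0x_0}M\ ,\quad M=\exp\Big(-\half k+\sum_{i=1}^{n-1}c_ix_i\Big)\ .
\end{equation}
We show that deleting the first pause cannot lower $\langle f(e^{-W})\rangle$.

Let $M_y$ denote $M$ for a system with $x_1=y$. Start two copies at $x<y$, and run them independently until they meet and together afterwards. Their paths are continuous and so stay ordered, giving $M_x\leq M_y$. Define
\begin{equation}
G(x,y)=e^{-c_0x}\langle f(e^{c_0x}M_y)\rangle\ .
\end{equation}
Because $f'$ is nondecreasing, for $x<y$ we have
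\begin{align}
D(x,y)&\equiv G(x,x)+G(y,y)-G(x,y)-G(y,x)\nonumber\\
&=\Big\langle\int_{M_x}^{M_y}\big[f'(e^{c_0y}m)-f'(e^{c_0x}m)\big]\dd m\Big\rangle\nonumber\\
&\geq0\ .
\end{align}
$D$ is symmetric, so it is nonnegative everywhere.

Let $\mu(\dd x,\dd y)$ be the joint distribution of the positions at the start and end of the first pause, for a system that enters the pause with distribution $\pi_{\lambda_1}$. Detailed balance makes $\mu$ symmetric. The actual initial distribution is $\pi_0(x)=Ke^{-c_0x}\pi_{\lambda_1}(x)$, for a constant $K>0$. Hence $\langle f(e^{-W})\rangle$ equals $K\int G(x,y)\,\dd\mu$ with the pause, and $K\int G(x,x)\,\dd\mu$ without it. By the symmetry of $\mu$, deleting the pause changes the average by
\begin{equation}
\half K\int D(x,y)\,\dd\mu\geq0\ .
\end{equation}
The new protocol is a staircase with one step fewer, and still starts from $\pi_0$. Induction proves Eq.~\eqref{eq:convex} for staircases.

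To pass to limits we need a moment bound. The equation of motion gives
\begin{multline}
\label{eq:solution}
x(t)=e^{-kt}x(0)+\int_0^te^{-k(t-t')}(k\lambda-V')\,\dd t'\\
+\sqrt2\int_0^te^{-k(t-t')}\dd B\ .
\end{multline}
The first term has Gaussian tails, the second is bounded by $1+\sup|V'|/k$, and the third is Gaussian with variance at most $1/k$. Every exponential moment of $x(t)$ is thus bounded, uniformly in time and protocol. By Eq.~\eqref{eq:work} and Jensen's inequality, so is every exponential moment of $W$. For a fixed ratchet, convergence of $W$ in distribution therefore implies convergence of $\langle f(e^{-W})\rangle$.

Now approximate a general protocol by the staircase $\lfloor n\lambda(t)\rfloor/n$. The forces differ by at most $k/n$. By Girsanov's theorem~\cite{karatzas91}, the two path distributions have relative entropy at most $k^2\Delta t/(4n^2)$, so they converge in total variation. On each continuous path, the staircase work is a Riemann sum converging to Eq.~\eqref{eq:work}. The work thus converges in distribution, which proves Eq.~\eqref{eq:convex}.

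\section{Instantaneous time asymmetry}
\label{app:inst}

Equation~\eqref{eq:mixed} can be written as
\begin{equation}
\label{eq:phiavg}
\ln2-A=\langle e^{-W/2}\phi(W)\rangle\ .
\end{equation}
For instantaneous translation, $W=k(\half-x)$ with $x$ drawn from $\pi_0$, and $e^{-kx^2/2-W/2}=e^{-k/8}e^{-k(x-1/2)^2/2}$. Splitting the integrals over $x$ into periods gives Eq.~\eqref{eq:ratio}.

For any $c>0$, Poisson summation and the Jacobi triple product~\cite{whittaker27} give
\begin{multline}
\Theta_c(x)\equiv\sum_ne^{-c(x+n)^2/2}=\sqrt{\frac{2\pi}{c}}\sum_mq^{m^2}e^{2\pi imx}\\
\propto\prod_{m\geq1}\left(1+2q^{2m-1}\cos2\pi x+q^{4m-2}\right)\ ,
\end{multline}
with $q=e^{-2\pi^2/c}$. Each factor is positive and strictly decreasing on $[0,\half]$, so $\Theta_c$ is too. This covers $\Theta=\Theta_k$. The Fourier series also shows that $\Theta''(0)<0$.

To treat $N$, we write $\phi$ as a positive mixture of Gaussians. From its definition,
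\begin{equation}
\phi(w)=\half e^{-w/2}\ln(1+e^w)+\half e^{w/2}\ln(1+e^{-w})\ .
\end{equation}
The integral $\int_0^\infty t^{s-1}\ln(1+t)\,\dd t=\pi/(s\sin\pi s)$, evaluated at $s=-\half\pm i\omega$, gives the Fourier transforms of the two terms. Adding and inverting,
\begin{equation}
\label{eq:fourier}
\phi(w)=\int_{-\infty}^\infty\frac{e^{-i\omega w}\,\dd\omega}{(1+4\omega^2)\cosh\pi\omega}\ ,
\end{equation}
a representation known from Hilbert-space embeddings of the Jensen-Shannon divergence~\cite{fuglede04}.

Let $\xi_0,\xi_1,\dots$ be independent exponential variables of unit mean, and let $T=4\xi_0+\sum_{j\geq1}4\xi_j/(2j-1)^2$. Since $\cosh\pi\omega=\prod_{j\geq1}[1+4\omega^2/(2j-1)^2]$,
\begin{equation}
\frac{1}{(1+4\omega^2)\cosh\pi\omega}=\big\langle e^{-T\omega^2}\big\rangle_T\ .
\end{equation}
Therefore $\phi(w)=\langle\sqrt{\pi/T}\,e^{-w^2/(4T)}\rangle_T$, and
\begin{equation}
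N(x)=e^{-k/8}\Big\langle\sqrt{\pi/T}\;\Theta_{k+k^2/(2T)}\big(\half-x\big)\Big\rangle_T\ .
\end{equation}
Every function in this average strictly increases on $[0,\half]$, so $N$ and $R$ do too.

$N$ is smooth with a minimum at $0$, so $N''(0)\geq0$. Together with $\Theta''(0)<0$, this gives $R(x)=R(0)+\rho x^2+O(x^4)$ with $\rho>0$.

\section{Ratchet shape}
\label{app:shape}

We combine Appendix~\ref{app:inst} with two standard rearrangement arguments, the layer-cake decomposition and the bathtub principle~\cite{lieb01}.

\subsection{Sawtooths}

Fix $\Delta E$ and $\half\leq\ell_1<\ell_1'<1$. Let $c>0$ be the value of $\ln2-\Ainst$ at $\ell_1'$, and let $g=c\Theta-N$. This function is even, periodic, and strictly decreasing on $[0,\half]$.

For $0<\sigma<1$, the set where $V<\sigma\Delta E$ is, modulo one, an interval of length $\sigma$ centered at $m=(\ell_1-\half)\sigma$. Thus
\begin{multline}
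\int_0^1ge^{-V}\dd x=e^{-\Delta E}\int_0^1g\,\dd x\\
+\Delta E\int_0^1\dd\sigma\,e^{-\sigma\Delta E}\int_{m-\sigma/2}^{m+\sigma/2}g\,\dd x\ .
\end{multline}
The innermost integral has derivative $g(m+\tfrac\sigma2)-g(m-\tfrac\sigma2)$ with respect to $m$. This is negative for $0<m<\half$, because $g$ is a strictly increasing function of $\cos2\pi x$ and
\begin{multline}
\cos2\pi(m-\tfrac\sigma2)-\cos2\pi(m+\tfrac\sigma2)\\
=2\sin(2\pi m)\sin(\pi\sigma)>0\ .
\end{multline}
So $\int ge^{-V}\dd x$ strictly decreases with $\ell_1$. It vanishes at $\ell_1'$ and is therefore positive at $\ell_1$. By Eq.~\eqref{eq:ratio}, $\Ainst$ is larger at $\ell_1$ than at $\ell_1'$. Reflection covers $\ell_1<\half$.

For a symmetric sawtooth, $V=2\Delta E|x|$ on $[-\half,\half]$. Differentiating Eq.~\eqref{eq:ratio} gives $\partial\Ainst/\partial\Delta E=2\,\mathrm{Cov}(R,|x|)$, under the normalized weight $\Theta e^{-V}$. This is positive because $R$ strictly increases with $|x|$.

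For any sawtooth, as $\Delta E\to\infty$ this weight concentrates in two exponential tails around $x=0$. They have probabilities $\ell_i$ and second moments $2\ell_i^2/\Delta E^2$, to leading order. Averaging $R-R(0)=\rho x^2+O(x^4)$ gives the first line of Eq.~\eqref{eq:rates}.

\subsection{Square wells}

As $b$ goes from $0$ to $\half$, the left side of Eq.~\eqref{eq:b} strictly increases from zero and the right side strictly decreases to zero. There is thus exactly one solution. Let $V_b$ be the corresponding square well.

On $[-\half,\half]$, $R(x)-R(b)$ is negative for $|x|<b$ and positive for $|x|>b$. Any potential with $0\leq V\leq\Delta E$ therefore obeys
\begin{multline}
\int[R-R(b)]\,\Theta e^{-V}\dd x\\
\geq\int[R-R(b)]\,\Theta e^{-V_b}\dd x=0\ ,
\end{multline}
where the last equality is Eq.~\eqref{eq:b}. So $\Ainst[V]\leq\ln2-R(b)$, with equality only if $V=V_b$ almost everywhere. Trapezoids tending to $V_b$ approach equality, by dominated convergence. With Eq.~\eqref{eq:sandwich}, this proves Eq.~\eqref{eq:sup}.

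As $\Delta E\to\infty$, Eq.~\eqref{eq:b} forces $b\to0$, and becomes $\tfrac23\rho\,\Theta(0)b^3\sim Ie^{-\Delta E}$ with $I=\int_0^{1/2}[R-R(0)]\Theta\,\dd x$. Since $R(b)-R(0)\sim\rho b^2$, the second line of Eq.~\eqref{eq:rates} follows, with
\begin{equation}
\kappa=\rho^{1/3}\left[\frac{3I}{2\Theta(0)}\right]^{2/3}\ .
\end{equation}

\section{Three-stage protocol}
\label{app:jump}

Take a symmetric sawtooth and set $\lambda_\pm=\half(1\pm d)$, for $0<d\leq1$. Move the trap from $0$ to $\lambda_-$ in $n$ equal steps, jump to $\lambda_+$, and move to $1$ in $n$ equal steps, pausing after every move. We let the pause length, then $n$, then $\Delta E$ tend to infinity. A diagonal sequence of finite protocols and barriers has the same limit.

For long pauses, the positions at successive moves become independent equilibrium samples. A step of size $\delta$ from $\lambda$ then has mean work $F'(\lambda)\delta+O(\delta^2)$ and variance $O(\delta^2)$, where $F$ is the equilibrium free energy. As $n\to\infty$, the total work of the small steps converges in probability to
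\begin{equation}
F(\lambda_-)-F(0)+F(1)-F(\lambda_+)=0\ ,
\end{equation}
since $F(\lambda)=F(1-\lambda)$. This leaves $W=kd(\half-x)$, with $x$ drawn from $\pi_{\lambda_-}$. The moment bound in Appendix~\ref{app:compare} ensures that $A$ and $h$ converge.

As $\Delta E\to\infty$, $x$ concentrates on the integers with weights proportional to $e^{-k(x-\lambda_-)^2/2}$. The Gaussian factor controls the tails uniformly, so $A$ and $h$ again converge. Set $a=\half kd\leq\half k$. In the mixed ensemble, $|W|=(2j+1)a$ for $j=0,1,\dots$, with probabilities proportional to
\begin{equation}
p_j=e^{-kj(j+1)/2}\,\frac{\cosh[(j+\half)a]}{\cosh(a/2)}\ ,\qquad p_0=1\ .
\end{equation}
The resulting $h$ is continuous in $a$, tends to $0$ as $a\to0$, and equals $\half k$ at $a=\half k$. It therefore takes every value in $(0,\half k]$.

Because $|W|\geq a$, Eq.~\eqref{eq:mixed} gives $h\geq\eta(a)$ and $A\geq A_*(\eta(a))$. Concavity of $A_*$ and Eq.~\eqref{eq:slope} then give
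\begin{align}
A_*(h)-A&\leq\frac{a}{2\sinh a}\,[h-\eta(a)]\nonumber\\
&\leq\frac{a}{2\sinh a}\sum_{j\geq1}p_j\big[\eta((2j+1)a)-\eta(a)\big]\ .
\end{align}
By the product-to-sum identities, the $j$th term of the sum is
\begin{equation}
a\,e^{-kj(j+1)/2}\,\frac{j\sinh[(j+1)a]+(j+1)\sinh(ja)}{\cosh^2(a/2)}\ .
\end{equation}
For $j=1$ the fraction equals $4\sinh a$. For $j\geq2$ it is at most $4j(j+1)e^{(j-1)a}\sinh a$, because $\sinh(ja)\leq je^{(j-1)a}\sinh a$ and $4\cosh^2(a/2)\geq1+e^a$. Using $a\leq\half k$,
\begin{equation}
\label{eq:gap}
A_*(h)-A\leq2a^2e^{-k}\Big[1+\sum_{j\geq2}j(j+1)e^{-k(j^2-1)/2}\Big]\ .
\end{equation}
For $k\geq4$ the bracket is at most $1+6e^{-6}+12e^{-16}+\dots<1.02$. As $2a^2\leq\half k^2$, this proves the lower bound in Eq.~\eqref{eq:frontier}. The upper bound follows from Appendix~\ref{app:star}.

The bracket tends to one as $k\to\infty$, which gives the upper estimate in Eq.~\eqref{eq:sharp}. For the lower estimate take $a=h=\half k$, where $A=A_\infty=\Aopt(h)$. Here $h-\eta(a)=2a/(1+e^a)$, and the slope~\eqref{eq:slope} is asymptotic to $ae^{-a}$ throughout $[\eta(a),h]$. Thus
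\begin{equation}
A_*(h)-A_*(\eta(a))\sim2a^2e^{-2a}=\half k^2e^{-k}\ .
\end{equation}
Also $p_j\leq e^{-kj^2/2}$, so
\begin{equation}
0\leq A_\infty-A_*(\eta(a))\leq H(a)\sum_{j\geq1}p_j=O(ke^{-k})\ .
\end{equation}
Subtracting completes the proof of Eq.~\eqref{eq:sharp}.

\section{Slow driving over low barriers}
\label{app:slow}

Let $V=\Delta E\,v$, for a sawtooth $v$ of unit height. Take $\lambda=ut$, and define $L=u/k$, $\Phi(s)=\langle e^{-sW}\rangle$, and $z=s(1-s)$. Throughout, $k$ and $\ell_1$ are fixed.

\subsection{First order in the barrier height}

At $\Delta E=0$, the position is a Gaussian process with covariance $e^{-k|t-t'|}/k$. The work is Gaussian~\cite{mazonka99}, with $\Phi=e^{-h_0z}$ and
\begin{equation}
h_0(u)=k\int_0^1(1-y)e^{-y/L}\,\dd y\ .
\end{equation}
Note that $h_0'(u)>0$, and $h_0\sim kL$ as $L\to0$.

By Girsanov's theorem, the sawtooth multiplies path probabilities by a factor proportional to
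\begin{equation}
\exp\Big[-V(x(0))-\frac{1}{\sqrt2}\int V'\dd B-\frac14\int V'^2\dd t\Big]\ .
\end{equation}
As $v$ and $v'$ are bounded, averages can be expanded in $\Delta E$, with $O(\Delta E^2)$ remainders that are locally uniform in $u>0$. Write $\Phi=e^{-h_0z}[1+\Delta E\,C(s)]+O(\Delta E^2)$. Since $\Phi(0)=\Phi(1)=1$, we have $C(0)=C(1)=0$.

For real $s$, weighting the unperturbed process by $e^{-sW}$ gives $B$ the drift $\sqrt2\,su[1-e^{-(1-\lambda)/L}]$. It leaves the covariance of $x$ unchanged and moves its mean to $m=\lambda+LY$, where
\begin{equation}
Y(\lambda)=2s-1+(1-s)e^{-\lambda/L}-s\,e^{-(1-\lambda)/L}\ .
\end{equation}
In these terms the drift is $(\dot m+uY)/\sqrt2$. Let $\bar v$ be the convolution of $v$ with a Gaussian of variance $1/k$. Averaging the first-order part of the normalized Girsanov factor gives
\begin{align}
C(s)&=\bar v(0)-\bar v(LY(0))-\half\int(\dot m+uY)\,\bar v'(m)\,\dd t\nonumber\\
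&=\bar v(0)-\half\bar v(LY(0))-\half\bar v(LY(1))\nonumber\\
&\qquad-\half\int_0^1Y\,\bar v'(\lambda+LY)\,\dd\lambda\ .
\label{eq:C}
\end{align}
Both sides are entire in $s$, so this also holds for complex $s$.

Equations~\eqref{eq:phiavg} and~\eqref{eq:fourier} give
\begin{equation}
\ln2-A=\int\frac{\Phi(s)\,\dd\omega}{4z\cosh\pi\omega}\ ,
\end{equation}
with $s=\half+i\omega$ and $z=\tfrac14+\omega^2$. The same formula with $\Phi=e^{-hz}$ gives $\ALR(h)$. The dissipation $h=\half[\Phi'(1)-\Phi'(0)]$ has first-order coefficient $h_1=\half[C'(1)-C'(0)]$. Hence
\begin{equation}
\label{eq:functional}
A_1=-\int\frac{[C(s)+h_1z]\,e^{-h_0z}}{4z\cosh\pi\omega}\,\dd\omega\ .
\end{equation}

This expression is linear in $C$. It vanishes for $C=z$, where $h_1=-1$, and for $C=z(1-2s)$, where $h_1=0$ and the integrand is odd. It therefore vanishes for every polynomial of degree at most three with roots at $0$ and $1$. For $C=z^2$ it equals $-\tfrac18+O(h_0)$, since $\int\mathrm{sech}\,\pi\omega\,\dd\omega=1$ and $\int\omega^2\mathrm{sech}\,\pi\omega\,\dd\omega=\tfrac14$.

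\subsection{Low speed}

Replacing $Y$ by the constant $\bar Y=2s-1$ makes the last integral in Eq.~\eqref{eq:C} vanish, by periodicity. Subtracting this zero leaves a boundary layer at each end, up to terms exponentially small in $1/L$. With $\lambda=L\tau$ and $Y=\bar Y+(1-s)e^{-\tau}$, the layer at $\lambda=0$ contributes
\begin{equation}
-\frac L2\int_0^\infty\big[Y\bar v'(L\tau+LY)-\bar Y\bar v'(L\tau+L\bar Y)\big]\dd\tau\ .
\end{equation}
The layer at $\lambda=1$ has the same form, with $Y=\bar Y-se^{-\tau}$ and $L\tau$ replaced by $-L\tau$.

Taylor expansion of $\bar v$ now gives $C=\sum_{n=1}^4L^nP_n(s)+O(L^5)$. Each $P_n$ is a polynomial of degree at most $n$, and has roots at $0$ and $1$ because $C$ does for every $L$.

The remainder is uniform on compact sets of $s$, so it contributes $O(L^5)$ to $h_1$. On the line $s=\half+i\omega$ we have $|\mathrm{Im}\,LY|\leq2L|\omega|$, and Gaussian convolution gives $|\bar v^{(n)}(x+iy)|\leq\text{const}\times(1+|y|)^ne^{ky^2/2}$. The remainder there is at most $L^5e^{2kL^2\omega^2}$ times a polynomial in $|\omega|$. For small $L$, the factor $e^{-h_0z}$ absorbs the exponential, so the remainder contributes $O(L^5)$ to Eq.~\eqref{eq:functional}.

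To order $L^4$, only the coefficient of $s^4$ in $P_4$ contributes to $A_1$. In units of $\bar v^{(4)}(0)$, the two endpoint terms of Eq.~\eqref{eq:C} together supply $-\tfrac1{24}$. Each boundary layer supplies
\begin{equation}
-\frac1{12}\int_0^\infty\big[(2-e^{-\tau})^4-16\big]\dd\tau=\frac{269}{144}\ .
\end{equation}
The total is $\tfrac{133}{36}$, so $A_1=-\tfrac{133}{288}L^4\bar v^{(4)}(0)+O(L^5)$.

The slope of $v$ jumps by $1/(\ell_1\ell_2)$ at $x=0$, and by the opposite amount at $x=\ell_1$. Thus
\begin{equation}
\bar v''(x)=\sqrt{\frac{k}{2\pi}}\;\frac{\Theta(x)-\Theta(x-\ell_1)}{\ell_1\ell_2}\ ,
\end{equation}
and Eq.~\eqref{eq:A1} follows.

\subsection{Comparison at equal dissipation}

We have $\Theta''(x)/k=\sum_n\gamma(k(x+n)^2)$, with $\gamma(t)=(t-1)e^{-t/2}$. This function is positive for $t>1$, increasing for $t<3$, and decreasing for $t>3$. For $k\geq24$, it follows that $0.999<-\Theta''(0)/k<1$ and $\Theta''(\half)/k<0.5$, and that all terms of $\Theta''(\tfrac34)$ are positive.

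For $24\leq k\leq48$, $\Theta''(\tfrac34)/k\geq\gamma(k/16)\geq\gamma(\tfrac32)>0.23$, so $S(\tfrac34)>6.5$ while $S(\half)<6$. For $k\geq48$, $\Theta''(\half)/k<0.06$, so $S(\tfrac34)>5.3$ while $S(\half)<4.3$. In both cases, at every sufficiently small speed $u_0$, $A_1$ is larger for $\ell_1=\tfrac34$ than for $\ell_1=\half$.

It remains to match the dissipations. In equilibrium, $k\langle x-\lambda\rangle=-\langle V'\rangle$. With Eq.~\eqref{eq:solution}, this shows that the sawtooth shifts the mean position by at most $\sup|V'|/k$ at any time, for either direction of driving. Hence $|h-h_0(u)|\leq\Delta E\sup|v'|$ at every speed.

Since $h$ is continuous in $u$ and $h_0'>0$, for small $\Delta E$ each sawtooth attains the dissipation $h_0(u_0)$, and does so only at speeds $u_0+O(\Delta E)$. At equal dissipation the terms $\ALR(h)$ cancel. As $A_1$ is continuous in $u$, the two time asymmetries differ by
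\begin{equation}
\big[A_1(u_0)\big|_{\ell_1=3/4}-A_1(u_0)\big|_{\ell_1=1/2}\big]\Delta E+o(\Delta E)\ ,
\end{equation}
which is positive for sufficiently small $\Delta E$.

\end{document}
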